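\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,titlesec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{prop}{Proposition}[section]

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\titleformat*{\section}{\large\bfseries}

\begin{document}

\title{The leftmost interval of ordered Chinese Restaurant Process diffusions:
a direct intertwining}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ordered Chinese Restaurant Process diffusions take values in the open subsets
of the unit interval. Rivera-Lopez and Rizzolo showed that the length of the
leftmost interval of the stationary $(\alpha,0)$ diffusion is a Feller process,
and they determined its generator and the full domain of that generator. Their
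proof passes through a scaling limit of Markov chains. We give a short proof
that uses no approximating processes. The diffusion is intertwined directly
with a process on $[0,1]$, and in a suitable normalization the intertwining
reduces to differentiating $x^i(1-x)^j$.
\end{abstract}

\section{Introduction}

Fix $0<\alpha<1$. Let $\mc U$ be the set of open subsets of $(0,1)$, which is
compact under the Hausdorff distance between complements in $[0,1]$. For each
$\theta\ge0$, Rivera-Lopez and Rizzolo \cite{RRlimits} constructed a Feller
diffusion $\X^{(\alpha,\theta)}$ on $\mc U$ for which the law of the
$(\alpha,\theta)$-Poisson-Dirichlet interval partition is stationary. Ranking
its interval lengths recovers the diffusions of Petrov \cite{Petrov}.

A basic feature that is lost in ranking is the length of the leftmost interval,
\[
  \xi(u)=\inf\{s>0 : s\in[0,1]\setminus u\},\qquad u\in\mc U.
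\]
This function is discontinuous, but it is Borel because the sets $\{\xi<c\}$
are open. The purpose of this paper is to give a simpler proof of the main
theorem of \cite{RRleftmost}, which describes its evolution when $\theta=0$.
To state it, write
\[
  \mc Bf(x)=x(1-x)f''(x)-\alpha f'(x),
\]
and let $\mc D$ be the space of all $f\in C[0,1]$ such that
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} $f\in C^2(0,1)$ and $\mc Bf$ has a continuous extension to
$[0,1]$, denoted by $\mc Lf$,
\item\label{D2} $\int_0^1(f(x)-f(0))\,x^{-\alpha-1}(1-x)^{\alpha-1}\,dx=0$, and
\item\label{D3} $(1-x)^\alpha f'(x)\to0$ as $x\to1$.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 1.1]{RRleftmost}}]\label{thm main}
Start $\X^{(\alpha,0)}$ from its stationary $(\alpha,0)$-Poisson-Dirichlet
interval partition. Then $\xi(\X^{(\alpha,0)})$ is a Feller process on $[0,1]$.
Its generator is $\mc L$, with domain exactly $\mc D$.
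\end{theorem}

As in \cite{RRleftmost}, a Feller process means a time-homogeneous Markov
process with a Feller transition semigroup.

The proof in \cite{RRleftmost} is the only earlier one we know of. It
intertwines an up-down chain on compositions with the chain's first column,
intertwines that column with $\mc L$, and proves a scaling limit for the column.
A coupling argument then deals with the discontinuity of $\xi$. Scaling limits
of intertwined chains have since been treated in general by F\'eray and
Rivera-Lopez \cite{FR}. Rizzolo and Soto-Santarriaga \cite{RS} study a
$(0,\theta)$ analogue, again by a discrete intertwining followed by a scaling
limit.

We instead intertwine the diffusion itself with $\mc L$. Let $V$ be an
$(\alpha,\alpha)$-Poisson-Dirichlet interval partition, that is, the complement
of the zero set of a standard Bessel bridge of dimension $2-2\alpha$
\cite[Section 8.4]{GP}. For $v\in\mc U$, put $1\star v=(0,1)$ and
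\[
  x\star v=(0,x)\cup\{x+(1-x)s : s\in v\},\qquad 0\le x<1.
\]
The map $(x,v)\mapsto x\star v$ is continuous, so
\[
  \Lambda f(x)=\E f(x\star V)
\]
defines a transition kernel $\Lambda$ from $[0,1]$ to $\mc U$. Denote the
semigroup of $\X^{(\alpha,0)}$ by $P_t$.

\begin{theorem}\label{thm intertwining}
The operator $\mc L$ with domain $\mc D$ generates a conservative Feller
semigroup $U_t$ on $C[0,1]$, and
\begin{equation}\label{eq intertwining}
  \Lambda P_t=U_t\Lambda,\qquad t\ge0.
\end{equation}
If $\X^{(\alpha,0)}(0)$ has law $\mu\Lambda$ for some distribution $\mu$ on
$[0,1]$, then $\xi(\X^{(\alpha,0)})$ is a Markov process with semigroup $U_t$
and initial law $\mu$.
\end{theorem}

No result of \cite{RRleftmost} is assumed, but several ideas come from there.
The kernel $\Lambda$ is the continuum version of their kernel $\Lambda_n$, and
our polynomials $h_{i,j}$ are multiples of their functions $K_{i+j}(\cdot,i)$.
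Section~\ref{sec generator} condenses their analysis of $\mc L$: the
factorization of $\mc B$, the maximum principle at $0$, the beta integrals, and
the use of an unbounded functional to prove density are theirs. The passage
from \eqref{eq intertwining} to the Markov property is the argument of Rogers
and Pitman \cite{RP}. Our contribution is the direct calculation in
Section~\ref{sec relation}, which replaces both discrete intertwinings, the
scaling limit, and the coupling. Those results on the chains have their own
interest, and we do not reprove them.

Section~\ref{sec diffusions} recalls the definition of the diffusions and
computes the moments of $V$. Section~\ref{sec relation} proves
\eqref{eq intertwining} at the level of generators, and
Section~\ref{sec generator} shows that $\mc L$ generates a Feller semigroup.
The two theorems are deduced in Section~\ref{sec proofs}.

Throughout, $\norm{\cdot}$ is the supremum norm, and
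$(a)_k=a(a+1)\cdots(a+k-1)=\Gamma(a+k)/\Gamma(a)$, with $(a)_0=1$. A
composition is a finite, possibly empty, tuple
$\sigma=(\sigma_1,\dots,\sigma_\ell)$ of positive integers, and $|\sigma|$ is
their sum. We write $\sigma^{(r)}$ for the composition obtained by lowering
$\sigma_r$ by one and deleting that part if it becomes zero.

\section{The Diffusions and Their Stationary Distributions}
\label{sec diffusions}

In this section, we recall how $\X^{(\alpha,\theta)}$ is specified in
\cite[Theorem 1.4 and the paragraph before it]{RRlimits}, and we choose a
convenient normalization. The generator is also displayed in the form below in
\cite[Section 1.4]{FRSW}.

For each composition $\sigma$ there is a continuous function $m_\sigma$ on
$\mc U$, due to Gnedin \cite{Gnedin}. If $u$ has finite complement and its
intervals have lengths $x_1,\dots,x_k$ from left to right, then
\begin{equation}\label{eq monomial}
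  m_\sigma(u)=\sum_{1\le a_1<\dots<a_\ell\le k}
  x_{a_1}^{\sigma_1}\cdots x_{a_\ell}^{\sigma_\ell}.
\end{equation}
Such sets $u$ are dense in $\mc U$. In particular, $m_\varnothing=m_{(1)}=1$.
The span $\mc F$ of the $m_\sigma$ is dense in $C(\mc U)$ and is a core for the
generator $\mc A_\theta$ of $\X^{(\alpha,\theta)}$. For $|\sigma|=n\ge1$,
\[
  \mc A_\theta m_\sigma=-n(n-1+\theta)m_\sigma
  +\sum_{r=1}^\ell c_r\,m_{\sigma^{(r)}},
  \qquad
  c_r=\begin{cases}
    \sigma_r(\sigma_r-1-\alpha), & \sigma_r\ge2,\\
    \alpha, & \sigma_r=1,\ r\ge2,\\
    \theta, & \sigma_r=1,\ r=1.
  \end{cases}
\]
We work with the rescaled functions
\[
  \hat m_\sigma=\frac{m_\sigma}{\prod_{r=1}^\ell\alpha\,(1-\alpha)_{\sigma_r-1}},
\]
for which this formula becomes
\begin{equation}\label{eq generator}
  \mc A_\theta\hat m_\sigma=-n(n-1+\theta)\hat m_\sigma
  +\sum_{r=1}^\ell\sigma_r\,\hat m_{\sigma^{(r)}}
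  -\Big(1-\frac\theta\alpha\Big)\mathbf 1(\sigma_1=1)\,\hat m_{\sigma^{(1)}}.
\end{equation}

Recall that the $(\alpha,\theta)$-Poisson-Dirichlet interval partition is
stationary for $\X^{(\alpha,\theta)}$ \cite[Theorem 1.3]{RRlimits}. Uniqueness
of the stationary distribution was left open in \cite{RRleftmost}. A general
result of this kind is \cite[Theorem 1.2]{FR}, but here it can be read off from
\eqref{eq generator}.

\begin{prop}\label{prop stationary}
Each $\X^{(\alpha,\theta)}$ has only one stationary distribution. Moreover,
$\E\hat m_\sigma(V)=1/(\alpha)_{|\sigma|}$ for every composition $\sigma$.
\end{prop}

\begin{proof}
A stationary distribution $\pi$ satisfies $\pi(\mc A_\theta\hat m_\sigma)=0$.
For $|\sigma|\ge2$, \eqref{eq generator} therefore determines
$\pi(\hat m_\sigma)$ from the numbers $\pi(\hat m_{\sigma^{(r)}})$. Since
$\hat m_\varnothing=1$ and $\hat m_{(1)}=1/\alpha$, induction determines $\pi$
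on the dense subspace $\mc F$. When $\theta=\alpha$, the distribution $\pi$ is
the law of $V$ and the recursion is
\[
  n(n-1+\alpha)\,\pi(\hat m_\sigma)=\sum_r\sigma_r\,\pi(\hat m_{\sigma^{(r)}}).
\]
As $\sum_r\sigma_r=n$, its solution is $\pi(\hat m_\sigma)=1/(\alpha)_n$.
\end{proof}

\section{The Generator Relation}\label{sec relation}

In this section, we evaluate $\Lambda$ on $\mc F$ and show that it carries
$\mc A_0$ to $\mc B$. For integers $i,j\ge0$, define the polynomials
\[
  q_{i,j}(x)=\frac{x^i(1-x)^j}{(-\alpha)_i\,(\alpha)_j},
  \qquad
  h_{i,j}=q_{0,i+j}-q_{i,j}.
\]
Note that $h_{0,j}=0$.

\begin{prop}\label{prop image}
If $\sigma$ has first part $i\ge1$ and its remaining parts sum to $j$, then
$\Lambda\hat m_\sigma=h_{i,j}$.
\end{prop}

\begin{proof}
Let $\tau=(\sigma_2,\dots,\sigma_\ell)$. Splitting the sum in
\eqref{eq monomial} according to whether the interval $(0,x)$ is used gives
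\[
  m_\sigma(x\star v)=(1-x)^{i+j}m_\sigma(v)+x^i(1-x)^jm_\tau(v)
\]
when $v$ has finite complement, and hence for all $v$ by continuity. Because
$\alpha(1-\alpha)_{i-1}=-(-\alpha)_i$, this is the same as
\[
  \hat m_\sigma(x\star v)=(1-x)^{i+j}\hat m_\sigma(v)
  -\frac{x^i(1-x)^j}{(-\alpha)_i}\,\hat m_\tau(v).
\]
Set $v=V$ and take expectations using Proposition~\ref{prop stationary}.
\end{proof}

\begin{prop}\label{prop relation}
For every $f\in\mc F$, we have $\Lambda\mc A_0f=\mc B\Lambda f$.
\end{prop}

\begin{proof}
Let $n=i+j$, and omit all terms whose coefficient is zero. Differentiation gives
\begin{align*}
  \mc B\big[x^i(1-x)^j\big]
  &=i(i-1-\alpha)\,x^{i-1}(1-x)^j+j(j-1+\alpha)\,x^i(1-x)^{j-1}\\
  &\quad-n(n-1)\,x^i(1-x)^j.
\end{align*}
(This is the familiar calculation behind the duality of Wright-Fisher
diffusions and the coalescent \cite{GS}, here with mutation parameters
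$-\alpha$ and $\alpha$.) Equivalently,
\[
  \mc Bq_{i,j}=i\,q_{i-1,j}+j\,q_{i,j-1}-n(n-1)\,q_{i,j}.
\]
Subtracting this from its special case
$\mc Bq_{0,n}=(i+j)\,q_{0,n-1}-n(n-1)\,q_{0,n}$ yields
\begin{equation}\label{eq Bh}
  \mc Bh_{i,j}=i\,h_{i-1,j}+j\,h_{i,j-1}-n(n-1)\,h_{i,j}.
\end{equation}

Now take $\sigma$ as in Proposition~\ref{prop image}, and apply $\Lambda$ to
\eqref{eq generator} with $\theta=0$. The first term gives $-n(n-1)h_{i,j}$.
The terms with $r\ge2$ together give $j\,h_{i,j-1}$. If $i\ge2$, the term with
$r=1$ gives $i\,h_{i-1,j}$. If $i=1$, that term is cancelled by the last term
of \eqref{eq generator}, and $i\,h_{i-1,j}=0$ as well. In both cases
$\Lambda\mc A_0\hat m_\sigma$ is the right side of \eqref{eq Bh}, whose left
side is $\mc B\Lambda\hat m_\sigma$. These functions $\hat m_\sigma$ span
$\mc F$, since $m_\varnothing=m_{(1)}$.
\end{proof}

\section{The Generator on the Interval}\label{sec generator}

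In this section, we check the Hille-Yosida conditions for $\mc L$ on its whole
domain $\mc D$. Put
\[
  \psi(x)=x^{-\alpha}(1-x)^\alpha,\qquad
  \rho(x)=x^{-\alpha-1}(1-x)^{\alpha-1},\qquad
  \eta(f)=\int_0^1(f(x)-f(0))\rho(x)\,dx.
\]
Then $\psi'=-\alpha\rho$, so $(\psi f')'=\rho\,\mc Bf$ and
$\int_x^1\rho=\psi(x)/\alpha$. If $f$ satisfies \ref{D1} and \ref{D3},
integrating over $(x,1)$ shows that
\begin{equation}\label{eq derivative}
  f'(x)=-\frac1{\psi(x)}\int_x^1\mc Lf(y)\rho(y)\,dy,
  \qquad\text{and so}\qquad
  |f'(x)|\le\frac{\norm{\mc Lf}}{\alpha},\qquad 0<x<1.
\end{equation}
In particular, the integral in \ref{D2} then converges absolutely.

\begin{prop}\label{prop closed}
The operator $\mc L$ is closed. If $f\in\mc D$ attains its maximum at
$y\in[0,1]$, then $\mc Lf(y)\le0$.
\end{prop}

\begin{proof}
Let $f_k\in\mc D$ with $f_k\to f$ and $\mc Lf_k\to g$ uniformly. By
\eqref{eq derivative}, the $f_k'$ are uniformly bounded and uniformly Cauchy on
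$(0,1)$. So $f'$ exists, is their uniform limit, and is bounded, which gives
\ref{D3}. Next, $x(1-x)f_k''=\mc Lf_k+\alpha f_k'$ converges uniformly. Hence
$f\in C^2(0,1)$ and $\mc Bf=g$, which gives \ref{D1}. Finally,
$|f_k(x)-f_k(0)|\le Cx$ with $C$ independent of $k$, so \ref{D2} follows by
dominated convergence. Thus $\mc L$ is closed.

Now let $f\in\mc D$ attain its maximum at $y$. If $0<y<1$, then $f'(y)=0$ and
$f''(y)\le0$, so $\mc Lf(y)\le0$. If $y=0$, the integrand in \ref{D2} is
nonpositive with integral zero, so $f$ is constant and $\mc Lf=0$. If $y=1$ and
$\mc Lf(1)>0$, then \eqref{eq derivative} gives $f'<0$ near $1$, contradicting
maximality.
\end{proof}

Let $\mc H=\Lambda\mc F$. By Proposition~\ref{prop image}, this is the span of
the $h_{i,j}$.

\begin{prop}\label{prop dense}
The space $\mc H$ is contained in $\mc D$ and is dense in $C[0,1]$.
\end{prop}

\begin{proof}
Polynomials satisfy \ref{D1} and \ref{D3}, so the containment amounts to
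$\eta(h_{i,j})=0$. For $i\ge1$ and $n=i+j$, the beta integral gives
\[
  \eta(q_{i,j})
  =\frac{\Gamma(i-\alpha)\Gamma(j+\alpha)}{(-\alpha)_i(\alpha)_j\,\Gamma(n)}
  =\frac{\Gamma(-\alpha)\Gamma(\alpha)}{\Gamma(n)}.
\]
Integrating by parts with $\rho=-\psi'/\alpha$ gives the same value for
$q_{0,n}$:
\[
  \eta(q_{0,n})
  =-\frac{n}{\alpha\,(\alpha)_n}\int_0^1(1-x)^{n-1}\psi(x)\,dx
  =-\frac{\Gamma(1-\alpha)\Gamma(n+\alpha)}{\alpha\,(\alpha)_n\,\Gamma(n)}
  =\frac{\Gamma(-\alpha)\Gamma(\alpha)}{\Gamma(n)}.
\]

For density, it is enough to approximate a polynomial $p$. Let $n>\deg p$. The
$q_{i,n-i}$, $0\le i\le n$, span the polynomials of degree at most $n$, so
$p=p_n+b_n(1-x)^n$ for some $p_n\in\mc H$ and $b_n\in\mathbb R$. Applying $\eta$
gives $\eta(p)=b_n\,\eta((1-x)^n)$. By monotone convergence,
$\eta((1-x)^n)\to-\int_0^1\rho=-\infty$. Hence $\norm{p-p_n}=|b_n|\to0$.
\end{proof}

\begin{prop}\label{prop feller}
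The operator $\mc L$ with domain $\mc D$ is the generator of a conservative
Feller semigroup $U_t$ on $C[0,1]$.
\end{prop}

\begin{proof}
We use the following form of the Hille-Yosida theorem
\cite[Chapter 4, Theorem 2.2]{EK}. If an operator $G$ on $C[0,1]$ is densely
defined and satisfies the positive maximum principle, and $\lambda-G$ has dense
range for some $\lambda>0$, then the closure of $G$ generates a strongly
continuous semigroup of positive contractions.

By \eqref{eq Bh} and induction on $i+j$, every $h_{i,j}$ lies in
$(1-\mc L)\mc H$. Propositions~\ref{prop closed} and~\ref{prop dense} thus give
all three hypotheses for $G=\mc L$, and they show that $\mc L$ is its own
closure. The semigroup is conservative because $1\in\mc D$ and $\mc L1=0$.
\end{proof}

\section{Proofs of the Theorems}\label{sec proofs}

\begin{proof}[Proof of Theorem \ref{thm intertwining}]
The semigroup $U_t$ is provided by Proposition~\ref{prop feller}. Let $\mc F_n$
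be the span of the $m_\sigma$ with $|\sigma|\le n$. It is finite-dimensional and
invariant under $\mc A_0$. By Propositions~\ref{prop relation}
and~\ref{prop dense}, $\Lambda\mc F_n$ is a finite-dimensional subspace of
$\mc D$ that is invariant under $\mc L$. On these spaces the two semigroups are
matrix exponentials, so for $f\in\mc F_n$,
\[
  \Lambda P_tf=\sum_{k\ge0}\frac{t^k}{k!}\,\Lambda\mc A_0^kf
  =\sum_{k\ge0}\frac{t^k}{k!}\,\mc L^k\Lambda f=U_t\Lambda f.
\]
Since $\mc F$ is dense in $C(\mc U)$, \eqref{eq intertwining} holds as an
identity of transition kernels. In particular, it applies to all bounded Borel
functions.

Next, $\xi(x\star V)=x$ almost surely for each $x\in[0,1]$. This is immediate
for $x>0$, and for $x=0$ it holds because the zeros of the Bessel bridge
accumulate at time $0$. Therefore
\begin{equation}\label{eq pull out}
  \Lambda\big((g\circ\xi)\,f\big)=g\,\Lambda f
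\end{equation}
for bounded Borel functions $g$ on $[0,1]$ and $f$ on $\mc U$.

Suppose that $\X^{(\alpha,0)}(0)$ has law $\mu\Lambda$. Take times
$0=t_0<\dots<t_k$ and bounded Borel functions $g_0,\dots,g_k$ on $[0,1]$, and
set $s_r=t_r-t_{r-1}$ and $G_r=g_r\circ\xi$. Then
\begin{align*}
  \E\prod_{r=0}^k g_r\big(\xi(\X^{(\alpha,0)}(t_r))\big)
  &=\mu\Lambda\big(G_0\,P_{s_1}(G_1\cdots P_{s_k}G_k)\big)\\
  &=\mu\big(g_0\,U_{s_1}(g_1\cdots U_{s_k}g_k)\big).
\end{align*}
The first equality is the Markov property of $\X^{(\alpha,0)}$. For the second,
move $\Lambda$ to the right by using \eqref{eq pull out} and
\eqref{eq intertwining} alternately. These are the finite-dimensional
distributions of a Markov process with semigroup $U_t$ and initial law $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
A conservative Feller semigroup on a compact metric space has a stationary
distribution, by the Krylov-Bogolyubov theorem \cite[Chapter 4, Theorem 9.3]{EK}.
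Let $\mu$ be one for $U_t$. By \eqref{eq intertwining},
\[
  \mu\Lambda P_t=\mu U_t\Lambda=\mu\Lambda,
\]
so $\mu\Lambda$ is stationary for $\X^{(\alpha,0)}$. By the uniqueness in
Proposition~\ref{prop stationary}, it is the law of the
$(\alpha,0)$-Poisson-Dirichlet interval partition.
Theorem~\ref{thm intertwining} now shows that $\xi(\X^{(\alpha,0)})$ is a Markov
process with the Feller semigroup $U_t$, whose generator is $\mc L$ with domain
$\mc D$.
\end{proof}

\end{document}
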